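# Barrier Height Limits Brownian Transport Driven by Fluctuating Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Hasegawa and Arita found numerically that the current of a Brownian ratchet driven by stochastic intensity noise (SIN) peaks at an intermediate correlation time. We determine exactly how high this peak can be in the overdamped regime. For unit period and friction, the current is smaller than the total descent of the potential over one period, which for a single unloaded well is the barrier height. This value is the supremum over potential shape, noise strength and correlation time, for every load and every nonzero level of intensity fluctuation. The upper bound follows from a quadratic sum rule. It holds whenever force and temperature are modulated by an external Markov process obeying detailed balance, and so also covers flashing and correlation ratchets. For finite Markov chains without detailed balance, any excess velocity is bounded by the net probability fluxes of the chain.

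## 1. Introduction

Molecular machines work in surroundings whose fluctuations are as large as the forces they exert. Far from equilibrium, an asymmetric potential can turn these fluctuations into directed motion [1, 2]. The fluctuating quantity may be the potential [3], an additive force [4], or the temperature [5, 6]. In each case one would like to know how fast the resulting motor can run.

Motivated by extrinsic noise in cells, Hasegawa and Arita [7] studied a ratchet whose noise amplitude is an Ornstein–Uhlenbeck process. Its overdamped form is

$$dx=-V'(x)\,dt+\sqrt2\,s\,dW,\qquad ds=-\gamma(s-\alpha)\,dt+\sqrt{2\gamma D_s}\,dW_s,\tag{1}$$

where $W$ and $W_s$ are independent Wiener processes and $V'$ has period one. They called the noise acting on $x$ *stochastic intensity noise* (SIN). The same noise appears in models of diffusing diffusivity [8]. For one potential, continued fractions and simulations showed that the current $J$ has a maximum in the relaxation rate $\gamma$, and that this maximum grows with the kurtosis of the noise.

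Analytical results for such currents mostly concern special potentials, fast or slow driving [1, 5], or weak modulation [9]. At the peak, recent work on flashing ratchets still uses numerics and fitted scaling forms [10]. Optimization has been carried out over driving waveforms [11, 12], and over potentials for a static temperature profile [13] or for run-and-tumble particles [14]. The obvious estimate $J\le\max(-V')$ says nothing at a given barrier height, because the slope can be arbitrarily large.

Two other lines of work are closer to the present one. In a *static* environment, Procaccia and Rosenthal [15] bounded the speed of a random walk by its spatially averaged drift. In a *fluctuating* reversible environment, the velocity is known to change sign when the drift is reversed [16, 17]. Frydel [18] recently derived this antisymmetry for periodic forces redrawn at Poisson times, by identifying one plus the gradient of the homogenization corrector with the density of the force-reversed system. We use the same gradient, and show that it obeys a quadratic identity which bounds the velocity. To our knowledge, neither this bound nor the optimal SIN current has been obtained before.

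Our main results are the following.

- Under any reversible Markov modulation, $J$ is at most the positive part of the force averaged *uniformly* over space (Theorem 1).
- For SIN, this bound is the exact supremum of the current and is never attained (Theorem 2). The supremum does not depend on the kurtosis.

We also prove that the peak observed in Ref. [7] exists for all noise parameters, and we extend the bound to irreversible Markov chains.

## 2. Methods

### 2.1 Brownian Particles

We consider the more general equation

$$dx=b(x,s)\,dt+\sqrt{2T(s)}\,dW.\tag{2}$$

Here $s(t)$ is a stationary Markov process with law $\nu$ and right-continuous paths in a Polish space. It is independent of $W$ and is not affected by the particle. The force $b$ and the intensity $T\ge0$ are measurable, $T$ and $\sup_x|b|$ are $\nu$-integrable, and

$$b(x+1,s)=b(x,s),\qquad |b(x,s)-b(x',s)|\le K|x-x'|.$$

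We call $s(t)$ *reversible* if it obeys detailed balance, so that its law is invariant under time reversal. Examples are the Ornstein–Uhlenbeck process, any stationary two-state chain, and any finite collection of independent reversible processes.

We write $\mathbb E$ for the expectation over paths, and

$$\bar f=\int f\,d\nu,\qquad \langle f\rangle=\int_0^1\bar f\,dx,\qquad b_\pm=\max(\pm b,0).$$

The average $\langle\cdot\rangle$ is uniform in $x$ and does not involve the stationary distribution of the particle.

SIN is the case $b=-V'$ and $T=s^2$, and for it we take $V$ smooth. As in Ref. [7], we use the effective intensity $Q$, the squared variation coefficient $\rho\in(0,\infty]$, and the kurtosis $\kappa$:

$$Q=\bar T=\alpha^2+D_s,\qquad \rho=\frac{D_s}{\alpha^2},\qquad \kappa=\frac{3\,\overline{T^2}}{Q^2}=9-\frac6{(1+\rho)^2}.\tag{3}$$

The total descent and the total ascent of $V$ over one period are

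$$H_+=\int_0^1b_+\,dx,\qquad H_-=\int_0^1b_-\,dx.\tag{4}$$

The load is $F=V(x+1)-V(x)=H_--H_+$. With no load and one well per period, both $H_\pm$ equal the barrier height $\Delta V$.

### 2.2 Current and Test Functions

We need two elementary lemmas, which are proved in Appendix A. Neither requires $T$ to stay positive. This matters because the SIN intensity vanishes at $s=0$.

**Lemma 1.**

(a) The current $J=\lim_{t\to\infty}\mathbb E[x(t)-x(0)]/t$ exists. For every initial position and every $t$,

$$\big|\mathbb E[x(t)-x(0)]-Jt\big|\le2.\tag{5}$$

(b) Increasing $b$ pointwise cannot decrease $J$.

(c) Let two systems of the form (2) be defined on one probability space, with the same $W$ and $K$. Then for every $t>0$,

$$|J-\tilde J|\le\frac2t+\frac{e^{Kt}}t\left[\int_0^t\mathbb E\sup_x|b-\tilde b|\,dt'+\Big(2\int_0^t\mathbb E\big(\sqrt T-\sqrt{\tilde T}\big)^2dt'\Big)^{1/2}\right].\tag{6}$$

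Call a system *regular* if $b$ and each of its $x$-derivatives are bounded, and $T$ lies between two positive constants. To approximate a general system, truncate $b$ at $\pm n$, smooth it in $x$ with a probability kernel of width $1/n$, and replace $T$ by $\min(T,n)+1/n$. This preserves the property $b\ge0$, and $\langle b\rangle$ converges. The currents converge too, as is seen by letting $n\to\infty$ and then $t\to\infty$ in Equation (6).

The backward generator of Equation (1) is

$$\mathbb L=b\,\partial_x+T\partial_x^2+\gamma A,\qquad A=-(s-\alpha)\partial_s+D_s\partial_s^2.\tag{7}$$

We call a function $\Phi(x,s)$ *admissible* on a bounded $x$-interval if:

- $\Phi$, $\Phi_s$ and $\Phi_{ss}$ are continuous;
- $\Phi$ is $C^2$ in $x$ except on finitely many lines $x=x_j$, across which $\Phi_x$ can only jump upward;
- $\Phi$ and these derivatives are bounded by a polynomial in $s$.

**Lemma 2.** Let $\Phi$ be admissible on every bounded interval, with $\Phi(x+1,s)=\Phi(x,s)+\ell$ for a constant $\ell$. If $\mathbb L\Phi\ge f(s)$ away from the lines $x=x_j$, with $f$ integrable, then $\ell J\ge\bar f$.

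We will also use the polynomial

$$\chi(s)=\tfrac12\big[(s-\alpha)^2-D_s\big]+2\alpha(s-\alpha),\qquad A\chi=Q-T,\qquad\bar\chi=0.\tag{8}$$

## 3. Results

### 3.1 Reversible case

**Theorem 1.** If $s(t)$ is reversible, the current of Equation (2) satisfies

$$-\langle b_-\rangle\le J\le\langle b_+\rangle.\tag{9}$$

*Proof.* We first derive a sum rule for regular systems. Using the standard resolvent form of the corrector [19], we define for $\lambda>0$

$$\phi(x,s)=\int_0^\infty e^{-\lambda t}\,\mathbb E_{x,s}\,b(x(t),s(t))\,dt=\lambda\int_0^\infty e^{-\lambda t}\,\mathbb E_{x,s}[x(t)-x]\,dt,\tag{10}$$

where the subscripts give the initial state. Equation (5) yields

$$|\lambda\bar\phi(x)-J|\le2\lambda\quad\text{for all }x.\tag{11}$$

Put $u=\partial_x\phi$ and $z=b(1+u)$. Appendix B shows that $u$ and $z$ are square integrable and that

$$\phi=Gz,\tag{12}$$

where $G$ is the resolvent of the force-free process. On the Fourier mode $e^{2\pi ikx}$, the operator $G$ acts as

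$$(G_kf)(s)=\int_0^\infty e^{-\lambda t}\,\mathbb E_s\Big[\exp\Big(-4\pi^2k^2\!\int_0^tT(s(t'))\,dt'\Big)f(s(t))\Big]dt.\tag{13}$$

The exponential weight is unchanged when the path is reversed. Reversibility therefore makes each $G_k$ self-adjoint in $L^2(\nu)$. By Parseval's identity,

$$\langle zu\rangle=\sum_k2\pi ik\,(z_k,G_kz_k)_{L^2(\nu)}.$$

The left side is real and the right side is purely imaginary. Both must vanish, so $\langle bu\rangle=-\langle bu^2\rangle$. Averaging Equation (12) gives $\lambda\langle\phi\rangle=\langle z\rangle$. Together these relations give the sum rule

$$\lambda\langle\phi\rangle=\langle b(1+u)\rangle=\langle b(1+u)^2\rangle=\langle b\rangle-\langle bu^2\rangle.\tag{14}$$

If $b\ge0$, Equations (11) and (14) imply $J\le\langle b\rangle$ as $\lambda\to0$. The approximation in Section 2.2 removes the regularity assumption. For a force of either sign, Lemma 1(b) gives

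$$J[b]\le J[b_+]\le\langle b_+\rangle.$$

The reflection $x\to-x$ gives the lower bound. ∎

For an unloaded single well, Theorem 1 gives $|J|\le\Delta V$ under every reversible temperature process. For an on–off ratchet whose potential is present for a fraction $p$ of the time, it gives $|J|\le p\,\Delta V$. For a correlation ratchet, it applies with $b=s-V'(x)$.

When only the temperature fluctuates, the sum rule yields a finer estimate.

**Proposition 1.** Let $s(t)$ be reversible, $b=b(x)$, and $\overline{T^2}<\infty$. Let $B\ge b$ be any strictly positive periodic Lipschitz function, and let $g$ be any smooth periodic function with $\int_0^1g\,dx=1$. Then

$$J\le\int_0^1Bg^2\,dx+\overline{T^2}\int_0^1\frac{g'^2}{B}\,dx.\tag{15}$$

If $H_+$ and $H_-$ are positive, then $-H_-<J<H_+$.

*Proof.* By Lemma 1 we may take $b=B$ and assume that the system is regular. Itô's formula for the force-free process gives $G(\lambda g-Tg'')=g$. Since $G$ is self-adjoint and $\langle Tg'\rangle=0$,

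$$\langle zg\rangle=\langle\phi\,(\lambda g-Tg'')\rangle=\lambda\langle\phi g\rangle+\langle Tug'\rangle=\lambda\langle\phi g\rangle+\langle zTg'/B\rangle.$$

The Cauchy–Schwarz inequality and Equation (14) now give

$$\big(\lambda\langle\phi g\rangle\big)^2\le\Big\langle\frac{z^2}B\Big\rangle\Big\langle B\Big(g-\frac{Tg'}B\Big)^2\Big\rangle=\lambda\langle\phi\rangle\Big(\int_0^1 Bg^2\,dx+\overline{T^2}\int_0^1\frac{g'^2}B\,dx\Big).$$

The cross term has vanished because $\int_0^1 gg'\,dx=0$. By Equation (11), both $\lambda\langle\phi g\rangle$ and $\lambda\langle\phi\rangle$ tend to $J$ as $\lambda\to0$. Since $J\ge\min B>0$, Equation (15) follows.

If $H_\pm>0$, the function $b_+$ is not constant, so $b>H_+$ on some interval. Let $g_0$ be a smooth probability density supported there. Take $g=1+\varepsilon(1-g_0)$ and $B=b_++\delta$, and let $\delta\to0$. Equation (15) becomes

$$J\le H_+-2\varepsilon\Big(\int_0^1bg_0\,dx-H_+\Big)+O(\varepsilon^2),$$

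which is less than $H_+$ for small $\varepsilon>0$. Reflection gives $J>-H_-$. ∎

For SIN, $\overline{T^2}=\kappa Q^2/3$. Equation (15) thus bounds the current at all $\gamma$ in terms of the potential, the effective intensity and the kurtosis.

### 3.2 SIN case

We next show that SIN comes arbitrarily close to the bound.

**Theorem 2.** Fix $\rho\in(0,\infty]$ and $H_\pm>0$, and let $V$ range over smooth potentials with these totals. The current of Equation (1) always satisfies $-H_-<J<H_+$, and

$$\lim_{Q\to0}\ \sup_{V,\gamma}J=H_+,\qquad\lim_{Q\to0}\ \inf_{V,\gamma}J=-H_-.\tag{16}$$

The same limits hold if $V$ must have one minimum and one maximum per period. In particular, for unloaded single wells of height $\Delta V$,

$$\sup_{V,Q,\gamma}|J|=\Delta V\qquad\text{for every }\rho>0.\tag{17}$$

The idea is to put the whole ascent into a very thin wall. The particle feels the mean intensity $Q$ on the slope, but it crosses the wall during rare excursions of large intensity. The following lemma makes this precise: a wall of height $h$ costs only a factor $Ce^{h/\Theta}$, where $\Theta$ can be as large as we wish. It is proved by an explicit construction in Appendix C.

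**Lemma 3.** Fix $\alpha$, $D_s>0$ and $\Theta>0$. There is a constant $C\ge1$ with the following property. For each $h>0$, put $\Lambda=Ce^{h/\Theta}$. Then there exist $Y>0$, a smooth function $\omega(y)\ge0$, and a function $\Psi(y,s)$ admissible on bounded subintervals of $y\ge0$, such that:

(i) $\int\omega\,dy=h$, and $\{\omega>0\}$ is an interval whose closure lies in $(0,Y)$;

(ii) $\Psi(0,s)=0$ and $\Psi_y(0+,s)\ge1$;

(iii) for $y\ge Y$, the difference $\Psi-\Lambda y$ is independent of $y$ and $s$;

(iv) $T\Psi_{yy}+A\Psi\ge\omega\,(\Psi_y+1)$ away from the kinks of $\Psi$.

*Proof of Theorem 2.* Proposition 1 gives the strict inequalities. By reflection, it suffices to treat the supremum. Replacing $(V,Q,\gamma)$ by $(aV,aQ,a\gamma)$ at fixed $\rho$ rescales time and multiplies $J$ by $a$. We may therefore set

$$Q=1,\qquad H_+=H,\qquad H_-=RH,$$

with $R$ fixed, and show that $\sup J/H\to1$ as $H\to\infty$.

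Fix $\varepsilon\in(0,1/3)$. Apply Lemma 3 with $\Theta=2R/\varepsilon$ and $h=RH$. For all sufficiently large $H$,

$$\log\Lambda=\log C+\varepsilon H/2\le\varepsilon H.\tag{18}$$

Fix such an $H$, and put $c=(1-2\varepsilon)H$.

*The slope.* Let $\theta$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0\le x\le1$, define

$$q(x)=1+(\Lambda-1+cx)\,\theta\Big(\frac x\delta\Big)-c(1-x)\,\theta\Big(\frac{1-x}\delta\Big).$$

Choose $\delta<1/4$ so small that $2c\delta<1$ and that $\int_0^1q\,dx$ and $\int_0^1dx/q$ are both at most $1+\varepsilon$. This is possible because both integrals tend to $1$ as $\delta\to0$.

We have $q>0$ and $q'\le c$ everywhere. Moreover, $q=\Lambda+cx$ on $[0,\delta]$ and $q=1-c(1-x)$ on $[1-\delta,1]$. Hence

$$\beta=\frac{c-q'}q$$

is smooth and nonnegative, and vanishes on these two end intervals. By Equation (18),

$$\int_0^1\beta\,dx=c\int_0^1\frac{dx}q+\log\Lambda\le\big[(1-2\varepsilon)(1+\varepsilon)+\varepsilon\big]H<H.\tag{19}$$

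*The wall.* Put $d=\gamma^{-1/2}$, with $\gamma$ so large that $Yd\le\delta$. On $[0,1]$ define the force and the test function by

$$b(x)=\beta(x)-\frac1d\,\omega\Big(\frac xd\Big),$$

$$\Phi(x,s)=\int_0^xq(x')\,dx'+\frac{\chi(s)\,q'(x)}\gamma+d\,\Psi\Big(\frac xd,s\Big)-\Lambda x.\tag{20}$$

Since $q'(0)=q'(1)$, properties (ii) and (iii) show that

$$\ell=\Phi(1,s)-\Phi(0,s)=\int_0^1q\,dx+O(\gamma^{-1/2})$$

does not depend on $s$. Extend $b$ periodically, and extend $\Phi$ by $\Phi(x+1,s)=\Phi(x,s)+\ell$. At the integers, $\Phi_x$ jumps from $1$ to $\Psi_y(0+,s)\ge1$. Thus $\Phi$ is admissible.

*The current.* On $[0,\delta]$ we have $\Phi=cx^2/2+c\chi/\gamma+d\,\Psi$. Using $A\chi=1-T$, the inequality $cx\le1$, and property (iv), we obtain

$$\mathbb L\Phi=c+\frac1d\big[T\Psi_{yy}+A\Psi-\omega\,(\Psi_y+cx)\big]\ge c.$$

On $[\delta,1]$ the last two terms of Equation (20) add up to a constant, so

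$$\mathbb L\Phi=\beta q+q'+\frac\chi\gamma(\beta q''+Tq''')=c+\frac\chi\gamma(\beta q''+Tq''').$$

The functions $q$ and $\beta$ do not depend on $\gamma$. Lemma 2 therefore gives $\ell J\ge c-O(1/\gamma)$, and

$$\liminf_{\gamma\to\infty}J\ge\frac{1-2\varepsilon}{1+\varepsilon}\,H>(1-3\varepsilon)H.$$

The total ascent of this potential is $RH$. By Equation (19), its total descent is less than $H$. Add a smooth periodic force that vanishes on the wall, is positive elsewhere, and brings the descent to exactly $H$. The resulting potential has one minimum and one maximum per period. By Lemma 1(b), its current is no smaller. Since $\varepsilon$ was arbitrary, Equation (16) follows. ∎

### 3.3 Fixed-potential case

We now return to the unloaded potential of Ref. [7],

$$V(x)=\frac1{2\pi}\Big[\sin2\pi x+\frac14\sin4\pi x\Big].\tag{21}$$

Its extrema lie at $\cos2\pi x=(\sqrt3-1)/2$. For all $\gamma$, $Q$ and $\rho$, we therefore have

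$$|J|<\Delta V=\frac{3+\sqrt3}{4\pi}\Big(\frac{\sqrt3}2\Big)^{1/2}\approx0.35.$$

The vanishing of ratchet currents for fast and slow modulation is well known, as are formal expansions about these limits [1, 5]. Our lemmas justify the corresponding statements for SIN, although its intensity can vanish (Appendix D).

**Proposition 2.** Let $V$ be smooth and periodic, and fix $Q>0$ and $\rho\in(0,\infty]$. Then $J$ is continuous in $\gamma$ and tends to $0$ as $\gamma\to0$. As $\gamma\to\infty$,

$$J=\frac{\rho(\rho+4)}{(1+\rho)^2}\,\frac{\int_0^1V'^3\,dx}{\gamma\,Q\,Z_+Z_-}+O(\gamma^{-2}),\qquad Z_\pm=\int_0^1e^{\pm V/Q}dx.\tag{22}$$

For Equation (21), $\int_0^1V'^3\,dx=3/8$. The current is thus positive for large $\gamma$ and vanishes in both limits. It has a positive global maximum at a finite, nonzero $\gamma$ for every $Q>0$ and every $\rho>0$.

The first factor in Equation (22) is largest at $\rho=2$. At $\rho=1$, $10$ and $\infty$ it equals $5/4$, $140/121$ and $1$, respectively. This agrees with the observation in Ref. [7] that $\rho=1$ outperforms the two larger values when fluctuations are fast.

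### 3.4 Irreversible case

Reversibility cannot simply be dropped from Theorem 1. Take $T=0$ and a travelling force $b=b_0(x-s)$, where $b_0$ has zero mean and $s(t)$ rotates around the circle at a speed $c$ with $0<c<\max b_0$. A particle at a point where $b_0(x-s)=c$ moves with the wave, so $J=c$. This speed can be arbitrarily large at fixed barrier height.

For a finite chain, the excess is controlled by the violation of detailed balance.

**Proposition 3.** Let $s(t)$ be a finite Markov chain with rates $r_{ij}$ and net stationary fluxes $f_{ij}=\nu_ir_{ij}-\nu_jr_{ji}$. Then

$$J\le\langle b_+\rangle+\frac12\sum_{i<j}|f_{ij}|.\tag{23}$$

*Proof.* As before, we may assume that $b\ge0$ and that the system is regular. Equation (12) does not use reversibility, and here it reads

$$\lambda\phi_i-T_i\phi_i''-\sum_jr_{ij}(\phi_j-\phi_i)=z_i.$$

Multiply by $\nu_i\phi_i'$, integrate over a period, and sum over $i$. Since $\int_0^1\phi_j\phi_i'\,dx$ is antisymmetric in $i$ and $j$, we obtain

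$$\langle zu\rangle=-\sum_{i<j}f_{ij}\int_0^1\phi_j\phi_i'\,dx.$$

Trajectories with the same noise preserve their order. By Equation (10), each function $x+\phi_j(x)$ is therefore nondecreasing, so

$$\phi_j(x-y)-y\le\phi_j(x)\le\phi_j(x+y)+y\qquad(y\ge0).$$

Averaging over $y\in[0,1]$ gives $|\phi_j-m_j|\le1/2$, where $m_j=\int_0^1\phi_j\,dx$. Also, $1+\phi_i'$ is a probability density on $[0,1]$. Hence

$$\Big|\int_0^1\phi_j\phi_i'\,dx\Big|=\Big|\int_0^1(\phi_j-m_j)(1+\phi_i')\,dx\Big|\le\frac12.$$

Equation (23) follows by letting $\lambda\to0$ in $\lambda\langle\phi\rangle=\langle b\rangle-\langle bu^2\rangle+\langle zu\rangle$. ∎

## 4. Discussion

With period $L$ and friction coefficient $\Gamma$, the limiting velocity in Equation (17) is $\Delta V/(\Gamma L)$. This is the speed of a particle sliding down a uniform slope that loses $\Delta V$ in each period. Reversible temperature fluctuations can at best make the ascent free of cost. They cannot gain more by concentrating the particle where the force is large.

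This gives a criterion for motor models. If an overdamped one-dimensional motor with constant friction runs faster than Equation (9) allows, then either its modulation depends on its position or the modulating process breaks detailed balance. For a position-independent finite chain, Equation (23) turns the excess velocity into a lower bound on the hidden probability fluxes.

Hasegawa and Arita proposed the kurtosis as an index of transport. For a fixed potential, the kurtosis does enter the upper bound (15). It drops out once the shape and the noise strength are optimized. The supremum is then $\Delta V$ for every $\kappa>3$, whereas the unloaded current is zero at $\kappa=3$. Our construction relies on the unboundedness of the intensity, however rare its large values are.

The nearly optimal potentials combine a long uniform slope with narrow features, as do those found for other models in Refs. [13, 14]. Ours require high barriers, very thin walls and fast fluctuations. As noted in Ref. [13], inertia eventually matters on such small scales. Our results do not cover the underdamped regime or deterministic temperature oscillations. They also leave open the exact height and the uniqueness of the peak for a prescribed potential.

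In summary, detailed balance in the modulation imposes a speed limit on overdamped ratchets that is independent of the correlation time and the noise strength. For SIN, this limit is exactly the optimal current.

## Appendix A: Properties of the current

*Proof of Lemma 1.* We use the classical argument for the rotation number of a circle map. The noise $N(t)=\int_0^t\sqrt{2T}\,dW$ does not depend on $x$. Thus $x(t)-N(t)$ solves an ordinary differential equation whose right side is Lipschitz in the position.

The solution $X_t(x)$ starting from $x$ is increasing in $x$ and satisfies $X_t(x+1)=X_t(x)+1$. On each noise path, the displacement $X_t(x)-x$ therefore varies by at most $1$ as $x$ varies. By stationarity, $m(t)=\mathbb EX_t(0)$ obeys

$$|m(t+t')-m(t)-m(t')|\le1.$$

The locally bounded function $m+1$ is subadditive, so $J=\lim m(t)/t$ exists. Dividing $|m(nt)-nm(t)|\le n-1$ by $n$ and letting $n\to\infty$ gives $|m(t)-Jt|\le1$. Changing the initial position adds at most $1$, which proves (a).

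Part (b) is the comparison theorem for the same ordinary differential equation.

For (c), the Itô isometry and Gronwall's inequality bound $\mathbb E|X_t(0)-\tilde X_t(0)|$ by $e^{Kt}$ times the bracket in Equation (6). We then apply $|m(t)-Jt|\le1$ to both systems. ∎

*Proof of Lemma 2.* Upward jumps of $\Phi_x$ contribute nonnegative measures to $\Phi_{xx}$. Thus

$$T\Phi_{xx}+\gamma A\Phi\ge f-b\,\Phi_x$$

holds in the sense of distributions in $x$. Convolve $\Phi$ in $x$ with a smooth probability kernel supported in $[-\varepsilon,\varepsilon]$. This operation commutes with $T\partial_x^2+\gamma A$. The resulting $C^2$ function $\Phi^\varepsilon$ therefore satisfies

$$\mathbb L\Phi^\varepsilon\ge f(s)-K\varepsilon\sup_x|\Phi_x(x,s)|.$$

All moments of $s$ are finite, so Itô's formula gives

$$\mathbb E\,\Phi^\varepsilon(x(t),s(t))-\mathbb E\,\Phi^\varepsilon(x(0),s(0))\ge t\,\big[\bar f-O(\varepsilon)\big].$$

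The function $\Phi^\varepsilon-\ell x$ is periodic in $x$ and polynomially bounded in $s$. The left side is therefore $\ell Jt+O(1)$. Divide by $t$, let $t\to\infty$, and then let $\varepsilon\to0$. ∎

## Appendix B: Resolvent equation

Consider a regular system with $T\ge T_0>0$. Reversibility is not needed here. Let $\mathsf P_t$ be the semigroup of $(x,s)$ acting on functions periodic in $x$. Let $\mathsf P_t^0$ be the semigroup with $b=0$, so that $G=\int_0^\infty e^{-\lambda t}\mathsf P^0_t\,dt$.

Condition on the whole path of $s$. The function

$$v(t',x)=\mathbb E\big[b(x(t),s(t))\mid x(t')=x,\ s(\cdot)\big]$$

is smooth in $x$ and solves $\partial_{t'}v+bv_x+Tv_{xx}=0$ for almost every $t'<t$. Apply Itô's formula to $v$ along the force-free path $x+N(t')$. Averaging over $s(\cdot)$ and using the Markov property gives Duhamel's formula,

$$\mathsf P_tb=\mathsf P^0_tb+\int_0^t\mathsf P^0_{t'}\big(b\,\partial_x\mathsf P_{t-t'}b\big)\,dt'.\tag{B1}$$

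We have $\partial_x\mathsf P_tb=\mathbb E_s[b_x(X_t,s(t))\,\partial_xX_t]$. The factor $\partial_xX_t$ is nonnegative and integrates to $1$ over a period. Hence

$$\int_0^1|\partial_x\mathsf P_tb|\,dx\le K\quad\text{for all }t\text{ and }s.$$

It follows that $\phi$ is absolutely continuous in $x$, with $\int_0^1|u|\,dx\le K/\lambda$. Since $\mathsf P_t^0$ is a contraction on $L^1(dx\,d\nu)$, we may take the Laplace transform of Equation (B1) in that space. This gives $\phi=G[b(1+u)]$, which is Equation (12).

Given the path of $s$, the variable $N(t)$ is centered Gaussian with variance $2\int_0^tT\,dt'$. This yields Equation (13) and the estimate

$$\|G_k\|_{L^2(\nu)\to L^2(\nu)}\le\frac1{\lambda+4\pi^2k^2T_0}.$$

The Fourier coefficients of $z$ satisfy $|z_k(s)|\le(1+K/\lambda)\sup|b|$. Thus $u_k=2\pi ik\,G_kz_k$ has norm $O(1/|k|)$ in $L^2(\nu)$. Both $u$ and $z$ are therefore square integrable.

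## Appendix C: Test function for a thin wall

We prove Lemma 3. The constants $\sigma$, $y_1$ and $C_1,\dots,C_4$ below depend only on $\alpha$, $D_s$ and $\Theta$. In particular, they do not depend on $h$.

We first choose three functions of $s$.

1. Let $\psi\ge0$ be smooth and compactly supported, with $A\psi=T$ wherever $T\le3\Theta$. To obtain it, solve this linear differential equation on a slightly larger interval, add a constant, and multiply by a cutoff.

2. Let $\zeta$ be a nondecreasing $C^2$ function of $T=s^2$. It equals $0$ for $T\le2\Theta$, equals $(T-2\Theta)^3$ just above $2\Theta$, and equals $1$ for $T\ge3\Theta$.

3. Let $\eta$ be smooth with $0\le\eta\le1$. It equals $0$ for $T\le\Theta$ and $1$ for $T\ge2\Theta$. Thus $\zeta\le\eta$.

Just above $T=2\Theta$,

$$A\zeta=24D_sT\,(T-2\Theta)+3(T-2\Theta)^2AT\ge0.$$

On the rest of $\{\zeta>0\}$, the function $T\zeta$ is bounded away from zero and $A\zeta$ is bounded. We can therefore choose $\sigma\ge1$ such that

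$$\sigma^2T\zeta+A\zeta\ge T\zeta\quad\text{for all }s.\tag{C1}$$

Each of $A\psi$, $A\zeta$ and $A\eta$ is bounded, and equals $T$ or $0$ near $s=0$. Hence

$$|A\psi|+|A\zeta|+|A\eta|\le\text{const}\cdot T.\tag{C2}$$

We define $\Psi$ on three consecutive intervals. The function $\omega$ vanishes outside the second one.

**Before the wall.** For $0\le y\le y_1$, put

$$\Psi=y(1+\psi)-\frac{y^3}6+C_1\zeta\sinh\sigma y,$$

where $C_1=1+\sup|A\psi|/(3\Theta)$ and $y_1^2=6+2\max\psi$. Property (ii) is immediate. By Equation (C1),

$$T\Psi_{yy}+A\Psi=y(A\psi-T)+C_1(\sigma^2T\zeta+A\zeta)\sinh\sigma y\ge y\,(A\psi-T+C_1T\zeta)\ge0.$$

The last step uses $A\psi=T$ where $T\le3\Theta$, and $\zeta=1$ elsewhere. At the right endpoint,

$$\Psi_y(y_1-,s)\le-2+C_2\eta,\qquad C_2=C_1\sigma\cosh\sigma y_1.\tag{C3}$$

Write $\Psi_1(s)=\Psi(y_1,s)$. By Equation (C2), there is $C_3\ge1$ with

$$|A\Psi_1|+C_2|A\eta|\le C_3T.\tag{C4}$$

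**Inside the wall.** Put $w=\min(1/C_3,\,e^{-h/\Theta})$. Choose a smooth $\omega$ with integral $h$ that is positive exactly on $(y_1,y_1+w)$. For $y=y_1+v$ with $0\le v\le w$, define

$$\Omega(v)=\int_0^v\omega(y_1+v')\,dv',\qquad I(v)=\int_0^ve^{\Omega(v')/\Theta}\,dv'\le1,$$

$$\Psi=\Psi_1-2v+\tfrac12C_3v^2+C_2\eta\,I(v).$$

Then $\Psi_y=-2+C_3v+C_2\eta e^{\Omega/\Theta}$. By Equation (C3), its jump at $y_1$ is nonnegative. Direct calculation gives

$$\begin{aligned}T\Psi_{yy}+A\Psi-\omega(\Psi_y+1)={}&\big[C_3T+A\Psi_1+C_2I\,A\eta\big]\\&+C_2\eta\,\omega\,e^{\Omega/\Theta}\Big(\frac T\Theta-1\Big)+\omega\,(1-C_3v).\end{aligned}$$

The first term is nonnegative by Equation (C4). The second is nonnegative because $\eta=0$ for $T\le\Theta$. The third is nonnegative because $v\le1/C_3$.

Write $\Psi_2(s)=\Psi(y_1+w,s)$ and $C_4=\sup|\Psi_1|+3+C_2$. Then

$$|\Psi_2|\le C_4,\qquad|A\Psi_2|\le C_3T,\qquad\Psi_y\big((y_1+w)-,s\big)\le C_2e^{h/\Theta}.$$

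**After the wall.** For $y=y_1+w+v$ with $0\le v\le1$, put

$$\Psi=(1-v)\Psi_2+\big(C_4+C_2e^{h/\Theta}\big)v+\tfrac12C_3v^2.$$

Here $T\Psi_{yy}+A\Psi=C_3T+(1-v)A\Psi_2\ge0$, and

$$C_2e^{h/\Theta}\le\Psi_y\le C_2e^{h/\Theta}+C_3+2C_4.$$

The jump at $y_1+w$ is therefore nonnegative. At $Y=y_1+w+1$, the function $\Psi$ no longer depends on $s$. Continue it linearly for $y\ge Y$, with slope

$$\Lambda=Ce^{h/\Theta},\qquad C=C_2+C_3+2C_4.$$

The jump at $Y$ is also nonnegative. Thus $\Psi$ is admissible and has properties (i)–(iv). ∎

## Appendix D: Slow and fast fluctuations

We prove Proposition 2. Realize the amplitude as $s(t)=s_1(\gamma t)$, where $s_1$ is the stationary process with unit rate. Equation (6) then shows that $J$ is continuous for $\gamma\in[0,\infty)$.

At $\gamma=0$, the intensity is frozen at an almost surely positive value $T$. For each such value, $\int_0^{x(t)}e^{V(y)/T}dy$ is a martingale, so the current is zero. Averaging Equation (5) over the frozen value gives $J=0$ at $\gamma=0$.

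For large $\gamma$ we use the standard multiscale expansion [20] as a test function. Write

$$\mathbb L=\gamma A+\mathbb L_0+\tau\partial_x^2,\qquad\mathbb L_0=-V'\partial_x+Q\partial_x^2,\qquad\tau=T-Q.$$

Gaussian moments give

$$\overline{\tau\chi}=D_s^2+4\alpha^2D_s=Q^2\,\frac{\rho(\rho+4)}{(1+\rho)^2}.$$

Set

$$\Phi_0(x)=\frac1{Z_+}\int_0^xe^{V(y)/Q}dy,\qquad\Phi_1=\chi\,\Phi_0''+f_1(x).$$

Then $\mathbb L_0\Phi_0=0$ and $A\Phi_1+\tau\Phi_0''=0$. We choose the periodic function $f_1$ to solve

$$\mathbb L_0f_1=J_1-\overline{\tau\chi}\;\Phi_0'''',$$

where $J_1$ is a constant. A solution exists exactly when the right side is orthogonal to $e^{-V/Q}$. This condition gives

$$J_1=\frac{\overline{\tau\chi}}{Z_+Z_-}\int_0^1e^{-V/Q}\big(e^{V/Q}\big)'''dx=\frac{\overline{\tau\chi}}{Q^3Z_+Z_-}\int_0^1V'^3\,dx.$$

With this choice, $(\mathbb L_0+\tau\partial_x^2)\Phi_1-J_1$ is a polynomial in $s$ with smooth periodic coefficients and zero $\nu$-mean. Expanding it in the Hermite eigenfunctions of $A$, we can write it as $-A\Phi_2$, where $\Phi_2$ is again such a polynomial. Hence $\Phi=\Phi_0+\Phi_1/\gamma+\Phi_2/\gamma^2$ satisfies $\Phi(x+1,s)=\Phi(x,s)+1$ and

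$$\mathbb L\Phi=\frac{J_1}\gamma+\frac1{\gamma^2}(\mathbb L_0+\tau\partial_x^2)\Phi_2.$$

Applying Lemma 2 to $\Phi$ and to $-\Phi$ gives Equation (22). ∎
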